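\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Li}{\ensuremath{\text{\L}_\infty}}
\newcommand{\LV}{\textbf{\L}\mathbf{V}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Finitary extensions and strong maximality\\ in infinite-valued {\L}ukasiewicz logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
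\maketitle

\begin{abstract}
We study the extensions of the infinite-valued {\L}ukasiewicz logic \Li\ by finitary rules, that is, the quasivarieties of MV-algebras. We first prove a general theorem: a rule fails in an MV-algebra exactly when a certain continuous selection problem on its maximal spectrum has a solution. From it we obtain a classification of all the finitary extensions having some theorem that \Li\ lacks. Each of them is determined by finitely many finite forests labelled with integers, is finitely axiomatizable and decidable, and has only finitely many finitary extensions. In particular, every proper subvariety of MV-algebras has finitely many subquasivarieties. We also determine all the extensions of \Li\ which are strongly maximal w.r.t.\ any of these logics. Finally, we show that no effective classification of the remaining extensions exists: a single admissible explosion rule makes \Li\ undecidable, and strong maximality between finitely axiomatized extensions of \Li\ is undecidable.
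\end{abstract}

\section{Introduction}

This paper is about the logics obtained by adding finitary inference rules to the infinite-valued {\L}ukasiewicz logic \Li, and about strong maximality among them. Recall that a proper sublogic $L_1$ of $L_2$ is \emph{strongly maximal} w.r.t.\ $L_2$ when no finitary logic lies strictly between the two. Since \Li\ is algebraizable, its finitary extensions correspond to the quasivarieties of MV-algebras, and strong maximality corresponds to the covering relation.

The extensions of \Li\ by axioms were classified by Komori \cite{Kom}. For extensions by rules, only special families have been classified. These include the quasivarieties generated by simple algebras \cite{GT98} or by chains \cite{Gis02} (see \cite{Jan} for a recent generalization), the locally finite ones \cite{GT14}, and the least quasivariety generating a given variety \cite{Gis16}. Building on \cite{GT14}, Coniglio, Esteva, Gispert and Godo \cite{CEGG} described the extensions of finite-valued {\L}ukasiewicz logics which are strongly maximal w.r.t.\ a given one, and they asked for results on other algebraizable logics. They left aside the lattice of all finitary extensions of \Li, pointing out that the variety of MV-algebras is $Q$-universal \cite{AD}. To our knowledge, the subquasivarieties had not been described in general even for a variety generated by one non-simple chain. The same difficulty is reported in \cite{AM} for the positive fragment.

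We start with a result about arbitrary MV-algebras and arbitrary rules. Every rule can be encoded by a simplicial complex with weighted vertices. We prove that the rule fails in an algebra if and only if there is a continuous map from the maximal spectrum into that complex which obeys a combinatorial constraint at each point (Theorem~\ref{thm:crit}). The constraint involves only the ranks of the maximal ideals and the divisibility of the unit modulo prime ideals. For chains, a reduction to such numerical invariants is due to Gispert \cite{Gis02}. For free algebras, a geometric criterion is due to Je\v{r}\'abek \cite{Jer}.

The finitary extensions then fall into two classes. If an extension has a theorem that \Li\ lacks, the maximal spectra of its models are zero-dimensional and the topology plays no role. We classify all these logics by means of finite labelled forests (Theorem~\ref{thm:class}), and we find all the logics that are strongly maximal w.r.t.\ them (Theorem~\ref{thm:max}). This contains the inclusion criterion of \cite{GT14}, on which the strong maximality results of \cite{CEGG} rest, as the case of forests consisting only of roots. If an extension has the same theorems as \Li, the topology does matter, and we use it to encode the word problem for groups (Theorem~\ref{thm:und}).

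Several of our tools are well known. Regular fans, Schauder hats and weighted complexes are standard in this area \cite{Mun11}, and our use of hats in arbitrary $\ell$-groups is close to that of Marra \cite{Mar}. Patching local solutions is familiar from the model theory of divisible $\ell$-groups \cite{Wei}. Cabrer \cite{Cab} turned continuous retractions into piecewise linear ones with integer coefficients in order to describe projective MV-algebras. Cabrer and Mundici \cite{CM} deduced from topology that recognizing such retracts is undecidable.

Section~\ref{sec:rules} reduces rules to weighted complexes, and Section~\ref{sec:crit} proves the topological criterion. Section~\ref{sec:class} contains the classification and its consequences for strong maximality. Section~\ref{sec:und} deals with undecidability, and Section~\ref{sec:concl} lists some open questions.

\section{Rules and weighted complexes}\label{sec:rules}

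\subsection{Preliminaries}

We refer to \cite{BKW,CDM,Mun11} for background. Every MV-algebra is the unit interval $\Gamma(G,u)$ of an abelian $\ell$-group $G$ with a strong unit $u$, and we move freely between the two. The letter $G$ always denotes such a group, with $u\neq0$. We write $\LV_{n+1}=\Gamma(\Z,n)$. The quasivariety $MV_n$ generated by this chain is a variety, whose chains are the subalgebras of $\LV_{n+1}$.

Let $\Spec G$ be the set of proper prime ideals of $G$, and let $D(a)=\{\p : a\notin\p\}$. We use the following standard facts.

\begin{itemize}
\item[(P1)] The sets $D(a)$ are the compact open sets of the spectral topology. They form a basis closed under finite unions and intersections. We have $D(a)\subseteq D(b)$ iff $|a|\le M|b|$ for some integer $M$. The \emph{patch} topology, generated by the $D(a)$ and their complements, is compact. An open set which contains $\p$ contains the set
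$$T_\p=\{\q\in\Spec G:\q\subseteq\p\}.$$

\item[(P2)] The primes containing a given prime form a chain, which ends in a maximal ideal. Incomparable primes have disjoint neighbourhoods. Hence two compact sets lie in disjoint compact open sets whenever no member of one is comparable with a member of the other.

\item[(P3)] The subspace $\Max G$ of maximal ideals is compact Hausdorff. Each $(G/\m,u)$ embeds uniquely in $(\R,1)$, with cyclic or dense image. The resulting real functions $\m\mapsto a(\m)$, for $a\in G$, are continuous and separate points.

\item[(P4)] Given finitely many $\ell$-group terms in $k$ variables, one can compute a complete regular fan in $\R^k$ on whose cones they are linear \cite{Ewa,Mun11}. Let $c_s\in\Z^k$ be the primitive generators of its rays. Call a family $(x_s)$ in an abelian $\ell$-group \emph{adapted} if $x_s\ge0$ and $\bigwedge_{s\in\tau}x_s=0$ whenever $\tau$ does not span a cone. There are terms $h_s$, the Schauder hats, such that $(h_s(\bar g))_s$ is adapted for every $\bar g$. Moreover, for every term $t$ linear on the cones and every adapted $(x_s)$,
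$$t(\bar g)=\sum_s t(c_s)h_s(\bar g),\qquad t\Big(\sum_s x_sc_s\Big)=\sum_s t(c_s)x_s .$$
These statements hold in $\R$, which generates the abelian $\ell$-groups as a quasivariety.
\end{itemize}

A prime $\p$ is \emph{finite of rank $n$} if $(G/\p,u)\cong(\Z,n)$. Finite primes are maximal. For any prime we put
$$\dv(\p)=\{d\ge1: u\in dG+\p\}.$$
This set is closed under divisors and least common multiples, and it grows with $\p$.

\subsection{Canonical rules}

A \emph{weighted complex} is a finite simplicial complex $K$ together with a positive integer $w_v$ for each $v$ in its vertex set $V$. Faces are non-empty subsets of $V$. For a face $\sigma$, let $S_\sigma$ be the additive monoid generated by the weights of its vertices, and let $d_\sigma$ be their greatest common divisor. Recall that $S_\sigma$ contains all but finitely many non-negative multiples of $d_\sigma$. We write
$$|K|=\Big\{\xi\in[0,1]^V:\ \sum_v\xi_v=1,\ \supp\xi\in K\Big\}.$$

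\begin{definition}
A \emph{$K$-partition} in $G$ is a family $(x_v)_{v\in V}$ in $G^+$ such that $\sum_v w_vx_v=u$, and $\bigwedge_{v\in\tau}x_v=0$ for every non-empty $\tau\subseteq V$ which is not a face.
\end{definition}

By McNaughton's theorem one can compute a formula $\pi_K$, in variables $p_v$, which takes the top value of $\Gamma(G,u)$ exactly at the $K$-partitions. We consider the rules
$$\rho(K,v):\ \ \pi_K\,/\,\neg p_v \qquad\text{and}\qquad \varepsilon_K:\ \ \pi_K\,/\,\bot .$$
Thus $\rho(K,v)$ fails iff some $K$-partition has $x_v\ne0$, and $\varepsilon_K$ fails iff some $K$-partition exists.

\begin{lemma}\label{lem:can}
Every finitary rule is valid in the same MV-algebras as a computable finite set of rules $\rho(K,v)$.
\end{lemma}

\begin{proof}
Consider a rule $\gamma_1,\dots,\gamma_r/\varphi$ in $k\ge1$ variables, and read its formulas as $\ell$-group terms in $\bar p$ and $u$. Put
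$$t=\sum_i|u-\gamma_i|+\sum_j\big((-p_j)^++(p_j-u)^+\big),\qquad t'=|u-\varphi| .$$
The rule is valid in $\Gamma(G,u)$ iff $t(\bar g,u)=0$ implies $t'(\bar g,u)=0$ for all $\bar g\in G^k$. Apply (P4) to $t$ and $t'$. Let $V=\{s:t(c_s)=0\}$, and let $K$ consist of the non-empty subsets of $V$ that span cones. For $s\in V$ let $w_s$ be the last coordinate of $c_s$. It is positive, because $c_s\neq 0$ and the other coordinates lie between $0$ and $w_s$.

If $t(\bar g,u)=0$, then $h_s(\bar g,u)=0$ for $s\notin V$, so the elements $x_s=h_s(\bar g,u)$ with $s\in V$ form a $K$-partition. Conversely, a $K$-partition $x$ gives a zero $(\bar g,u)=\sum_s x_sc_s$ of $t$. In both cases $t'(\bar g,u)=\sum_s t'(c_s)x_s$. So the rule is equivalent to the set of those $\rho(K,s)$ with $t'(c_s)>0$.
\end{proof}

\section{A topological criterion for the validity of rules}\label{sec:crit}

Throughout this section $K$ is a fixed weighted complex.

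\begin{definition}\label{def:col}
A face $\sigma$ \emph{fits} a prime $\p$ if $d_\sigma\in\dv(\p)$ and, in case $\p$ is finite of rank $n$, also $n\in S_\sigma$.

A \emph{colouring} of a set $Y\subseteq\Spec G$ is a map $\varphi:Y\to K$ such that $\varphi(\p)$ fits $\p$, and $\q\subseteq\p$ implies $\varphi(\q)\supseteq\varphi(\p)$. It \emph{reaches} a vertex $v$ at $\p$ if $v\in\varphi(\p)$ and, in case $\p$ is finite of rank $n$, also $n-w_v\in S_{\varphi(\p)}$. A colouring of a compact open set is \emph{spectral} if each set $\{\p:v\in\varphi(\p)\}$ is compact open.
\end{definition}

Fitting and reaching are preserved when the face is enlarged. If every weight divides $N$ and $N\in\dv(\p)$, then every face fits $\p$.

A $K$-partition $x$ determines a spectral colouring
$$\varphi_x(\p)=\{v:x_v\notin\p\}$$
of $\Spec G$, as one sees by reducing $\sum w_vx_v=u$ modulo $\p$. It reaches $v$ at every prime not containing $x_v$. Our first task is to prove a converse.

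\subsection{From colourings to partitions}

\begin{lemma}\label{lem:transfer}
Let $\bar g\in G^k$, and let $\Phi$ be a quantifier-free formula of the language of $\ell$-groups which holds of $\bar g$ modulo every prime. Let $T$ be a finite set of terms. There are finitely many elements $b_s>0$ of $G$ and vectors $c_s\in\Z^k$ such that $\Z\models\Phi(c_s)$ for all $s$, and $t(\bar g)=\sum_s t(c_s)b_s$ for all $t\in T$.
\end{lemma}

\begin{proof}
Write $\Phi(\bar z)$ as a conjunction of clauses $\bigwedge_i (r_i=0)\to\bigvee_j(t_j=0)$, and add the disjunct $|z_1|+\dots+|z_k|=0$ to each conclusion. For an enlarged clause put $r=\sum_i|r_i|$ and $t=\bigwedge_j|t_j|$. The clause holds modulo every prime, which means that $D(t(\bar g))\subseteq D(r(\bar g))$. So the term $e=(t-Mr)^+$ vanishes at $\bar g$ for some $M$.

Apply (P4) to $T$ and all these terms $e$. Put $b_s=h_s(\bar g)$, and discard the indices with $b_s=0$. From $0=\sum_s e(c_s)b_s$ we get $e(c_s)=0$. So the enlarged clauses hold at $c_s$. Since $c_s\ne0$, the original clauses hold there too.
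\end{proof}

\begin{proposition}\label{prop:lg}
Let $\psi$ be a spectral colouring of $\Spec G$. There is a $K$-partition $x$ with $\varphi_x(\p)\subseteq\psi(\p)$ for all $\p$. If $\psi$ reaches $v_0$, then $x$ can be chosen with $x_{v_0}\ne0$.
\end{proposition}

\begin{proof}
Choose $a_v\in G^+$ with $D(a_v)=\{\p:v\in\psi(\p)\}$. Let $\Theta(u,\bar a,\bar y)$ be the formula
$$u=\sum_v w_vy_v\ \ \&\ \ \bigwedge_v\big(y_v\ge0\ \&\ (a_v=0\to y_v=0)\big).$$

\noindent\textbf{Step 1:} \emph{For each prime $\p$, some $\bar y$ satisfies $\Theta$ modulo $\p$.}

We work in the chain $G/\p$. Let $\sigma=\psi(\p)$, write $d=d_\sigma=\sum_{v\in\sigma}k_vw_v$ with $k_v\in\Z$, and set $y_v=0$ outside $\sigma$. The unit is divisible by $d$ in $G/\p$. Let $\m$ be the maximal ideal containing $\p$.

Suppose that $\m$ is not finite, and let $W=\sum_{v\in\sigma}w_v$. Choose $e$ with $e(\m)$ close to $1/W$. Put $r=(u-We)/d$ and $y_v=e+k_vr$. Then $\sum w_vy_v=u$, and $y_v(\m)>0$ for $v\in\sigma$ if the approximation is good enough.

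Suppose that $\m$ is finite of rank $n$. As $\psi(\m)\subseteq\sigma$, we can write $n=\sum_{v\in\sigma}n_vw_v$ with $n_v\ge0$. Fix $v_1$ with $n_{v_1}>0$. Choose $e$ with $e(\m)=1/n$ and put $r=(u-ne)/d$, so that $r(\m)=0$. By adding multiples of $w_{v_1}$ to the other $k_v$ and correcting $k_{v_1}$, we may assume that $k_vr\ge0$ for $v\ne v_1$. Then the elements $y_v=n_ve+k_vr$ are as required.

\medskip
\noindent\textbf{Step 2:} \emph{Construction of $x$.}

For each $\bar y$, the set of primes modulo which $\Theta$ holds is patch-open. By compactness, some finite disjunction $\Phi=\bigvee_j\Theta(u,\bar a,\bar y^j)$ holds modulo every prime. Apply Lemma~\ref{lem:transfer} to $\Phi$ and the terms $u$ and $|a_v|$. Write $t[s]$ for $t(c_s)$. Since $\Phi$ holds at $c_s$, there are integers $n_{sv}\ge0$ such that $u[s]=\sum_vw_vn_{sv}$, and $n_{sv}=0$ whenever $a_v[s]=0$. Put
$$x_v=\sum_sn_{sv}b_s .$$
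Then $\sum_vw_vx_v=\sum_su[s]b_s=u$. If $n_{sv}\ne0$, then $b_s\le a_v$. Hence $D(x_v)\subseteq D(a_v)$. As $\psi$ takes its values in $K$, it follows that $x$ is a $K$-partition.

\medskip
\noindent\textbf{Step 3:} \emph{Reaching $v_0$.}

Suppose that $\psi$ reaches $v_0$ at $\p_0$. We first find elements $z_v\in G^+$ with
$$D(z_v)\subseteq D(a_v),\qquad u\equiv\sum_vw_vz_v\pmod{\p_0},\qquad z_{v_0}\notin\p_0 .$$
If $\p_0$ is finite of rank $n$, write $n=\sum n_vw_v$ with $n_v\geq 0$, $n_{v_0}>0$ and $n_v=0$ outside $\psi(\p_0)$. Take $z_v=n_v(e\wedge a_v)$, where $e\in G^+$ generates $G/\p_0$.

Otherwise, take $x$ from Step~2 and a vertex $v_1$ such that $x_{v_1}$ is outside the maximal ideal containing $\p_0$. If $v_1=v_0$, take $z=x$. If not, note that $G/\p_0$ either has a non-zero infinitesimal or is dense in $\R$. So there is $h\notin\p_0$ with $0\le h\le a_{v_0}$ and with $w_{v_0}h\le x_{v_1}$ modulo $\p_0$. Take $z_{v_0}=x_{v_0}+w_{v_1}h$, $z_{v_1}=(x_{v_1}-w_{v_0}h)^+$, and $z_v=x_v$ for the other vertices.

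Now repeat Step~2, adding $\bar z$ to the tuple and adding the terms $|z_v|$ and $\delta=\big|u-\sum_vw_v|z_v|\big|$. Since $\delta\in\p_0$, we have $\delta[s]=0$ whenever $b_s\notin\p_0$. For these $s$ we use $n_{sv}=|z_v[s]|$. If such an $n_{sv}$ is non-zero then $b_s\le z_v$, so we still have $D(x_v)\subseteq D(a_v)$. The resulting partition satisfies $x_v\equiv z_v\pmod{\p_0}$, whence $x_{v_0}\ne0$.
\end{proof}

\subsection{Gluing colourings}

For $d\ge1$ let
$$C_d=\{\p:d\notin\dv(\p)\}=\bigcap_{y\in G}D(u-dy).$$
This set is patch-closed, hence compact. The next lemma says that it can be cut into small disjoint pieces, even when $\Spec G$ is connected. This is the key to the main theorem.

\begin{lemma}\label{lem:wall}
Let $\mathcal U$ be a family of compact open sets covering $C_d$. Then $C_d$ is covered by finitely many pairwise disjoint compact open sets $V_j$, each contained in a member of $\mathcal U$.

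Suppose moreover that $\q_0\in U_0\in\mathcal U$, and that no prime properly containing $\q_0$ belongs to $C_d$. Then we may require that $\q_0\in V_0\subseteq U_0$.
\end{lemma}

\begin{proof}
Take a finite subcover $U_0,\dots,U_k$, with union $U$. Consider the complex consisting of one edge, with vertices $\alpha$ and $\beta$ of weights $1$ and $d$. Colour the primes in $U$ with $\{\alpha,\beta\}$ and all others with $\{\beta\}$. This is a spectral colouring. By Proposition~\ref{prop:lg}, there is $g\equiv u\pmod{dG}$ with $D(g)\subseteq U$.

We claim that any $g$ with $D(g)\subseteq U_0\cup\dots\cup U_k$ is congruent modulo $dG$ to a sum $g_0+\dots+g_k$, where the sets $D(g_j)\subseteq U_j$ are pairwise disjoint. For $k=0$ this is trivial. For $k>0$, write $U_0=D(a)$ and $U_1\cup\dots\cup U_k=D(b)$ with $a,b\ge0$. Choose $M$ with $|g|\le dM(a+b)$, and put
$$h=g+dM(a-b).$$
Then $-2dMb\le h\le2dMa$. So $D(h^+)\subseteq D(a)$ and $D(h^-)\subseteq D(b)$, and these two sets $D(h^+)$, $D(h^-)$ are disjoint. Put $g_0=h^+$, and apply the induction hypothesis to $-h^-$ and the sets $U_j\cap D(h^-)$ with $j\geq 1$. This proves the claim.

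Let $V_j=D(g_j)$. A prime outside all the $V_j$ contains $\sum g_j\equiv u\pmod{dG}$, so it is not in $C_d$. This proves the first statement.

For the second one, include the given $U_0$ in the subcover. The compact set $C_d\setminus U_0$ consists of primes incomparable with $\q_0$. By (P2) there are disjoint compact open sets $W$ and $W'$ with $\q_0\in W\subseteq U_0$ and $C_d\setminus U_0\subseteq W'$. Apply the above to $U_0,\,U_1\cap W',\dots,U_k\cap W'$, and replace $V_0$ by $V_0\cup W$.
\end{proof}

No continuity is assumed of the colouring $\varphi$ in the following lemma.

\begin{lemma}\label{lem:local}
Let $\varphi$ be a colouring of $T_\p$, and let $\p_0\in T_\p$. There are a compact open set $U\ni\p$ and a spectral colouring $\psi$ of $U$ such that $\psi(\q)\supseteq\varphi(\p)$ for all $\q\in U$, and $\psi(\p_0)\supseteq\varphi(\p_0)$.
\end{lemma}

\begin{proof}
Let $\sigma=\varphi(\p)$ and $d=d_\sigma$. We argue by induction on $|V|-|\sigma|$.

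If $\q\in T_\p$ and $\varphi(\q)\neq\sigma$, the induction hypothesis gives a spectral colouring $\psi_\q$ of a compact open set $U_\q\ni\q$, all of whose values contain $\sigma$. This applies to every $\q\in C_d\cap T_\p$, because $\sigma$ does not fit such a prime. Any other $\q\in C_d$ is incomparable with $\p$, since $d\in\dv(\p)$. For it we choose a compact open set $U_\q\ni\q$ which misses some neighbourhood of $\p$. Apply Lemma~\ref{lem:wall} to all these sets $U_\q$, and assign to each piece $V_j$ a set $U_\q$ containing it.

If $\varphi(\p_0)\ne\sigma$, we take one precaution. Let $\q_0$ be the largest prime of $C_d$ containing $\p_0$ if $\p_0\in C_d$, and let $\q_0=\p_0$ otherwise. The largest prime exists because $C_d$ is closed under unions of chains. In both cases $\q_0\in T_\p$ and $\varphi(\q_0)\ne\sigma$. We choose $\psi_{\q_0}$ with $\psi_{\q_0}(\p_0)\supseteq\varphi(\p_0)$. By the second part of Lemma~\ref{lem:wall}, we arrange that $\q_0\in V_0$ and that $V_0$ is assigned to $U_{\q_0}$. Then $\p_0\in V_0$.

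Call $n\geq 1$ \emph{bad} if $d\mid n$ and $n\notin S_\sigma$. There are finitely many bad numbers. Since $\sigma$ fits $\p$, the prime $\p$ is not finite of rank dividing a bad $n$. So some identity of $MV_n$ fails modulo $\p$. This gives an element $a\notin\p$ which lies in every finite prime of rank $n$. Consequently $\p$ has a compact open neighbourhood $U$ which contains no finite prime of bad rank, and which misses the pieces assigned to sets $U_\q$ with $\q\notin T_\p$.

Define $\psi=\psi_\q$ on $U\cap V_j$ when $V_j$ is assigned to $U_\q$, and $\psi=\sigma$ on the rest of $U$. The primes in the rest are outside $C_d$ and are not of bad rank, so $\sigma$ fits them. The set $\{\q:v\in\psi(\q)\}$ is $U$ for $v\in\sigma$, and is a finite union of compact open sets for $v\notin\sigma$. In particular these sets are open, so $\psi$ is monotone. Hence $\psi$ is as required.
\end{proof}

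\subsection{The criterion}

\begin{definition}
A \emph{$K$-selection} for $G$ is a continuous map $f:\Max G\to|K|$ such that, for every $\m$, some colouring $\varphi_\m$ of $T_\m$ satisfies $\supp f(\m)\subseteq\varphi_\m(\m)$. It \emph{reaches} $v$ if, for at least one $\m$, the colouring $\varphi_\m$ can be chosen to reach $v$.
\end{definition}

The values allowed at $\m$ form a subcomplex of $K$. It depends only on the ordered set $T_\m$, the sets $\dv(\p)$ for $\p\in T_\m$, and whether $\m$ is finite. No relation is required between the colourings at different points.

\begin{theorem}\label{thm:crit}
Let $\A=\Gamma(G,u)$ be any non-trivial MV-algebra.
\begin{enumerate}
\item $\varepsilon_K$ fails in $\A$ iff there is a $K$-selection for $G$.
\item $\rho(K,v_0)$ fails in $\A$ iff there is a $K$-selection for $G$ which reaches $v_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
A $K$-partition $x$ gives the selection $f(\m)=(w_vx_v(\m))_v$, witnessed by the restrictions of $\varphi_x$. It reaches $v_0$ if $x_{v_0}\ne0$.

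Conversely, let $f$ be a selection, witnessed by colourings $\varphi_\m$. For each vertex $v$, the sets $\{\m:f_v(\m)\ge1/|V|\}$ and $\{\m:f_v(\m)=0\}$ are compact and disjoint. By (P2) they lie in disjoint compact open sets $W_v$ and $W_v'$, respectively. The sets $W_v$ cover $\Max G$, hence $\Spec G$. So
$$\chi(\p)=\{v:\p\in W_v\}$$
is never empty.

For each $\m$, Lemma~\ref{lem:local} turns $\varphi_\m$ into a spectral colouring $\psi_\m$ of a compact open set $U_\m\ni\m$. Shrink $U_\m$ so that it lies in $W'_v$ for every $v\notin\supp f(\m)$. Then
\begin{equation}\label{eq:chi}
\chi(\p)\subseteq\supp f(\m)\subseteq\psi_\m(\p)\qquad\text{for all }\p\in U_\m .
\end{equation}
The sets $U_\m$ cover $\Spec G$, so $\chi$ takes its values in $K$.

Let $N$ be a common multiple of the weights. By Lemma~\ref{lem:wall}, $C_N$ is covered by disjoint compact open sets $V_j\subseteq U_{\m_j}$. Define $\psi=\psi_{\m_j}$ on $V_j$, and $\psi=\chi$ outside these sets. Every face fits every prime outside $C_N$, so $\psi(\p)$ always fits $\p$. By~\eqref{eq:chi},
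$$\{\p:v\in\psi(\p)\}=W_v\cup\bigcup_j\{\p\in V_j:v\in\psi_{\m_j}(\p)\},$$
which is compact open. Thus $\psi$ is a spectral colouring of $\Spec G$, and Proposition~\ref{prop:lg} gives a $K$-partition.

Finally, suppose that $\varphi_{\m_0}$ reaches $v_0$ at $\p_0$. In Lemma~\ref{lem:local} require $\psi_{\m_0}(\p_0)\supseteq\varphi_{\m_0}(\p_0)$, and in Lemma~\ref{lem:wall} require $\m_0\in V_0\subseteq U_{\m_0}$. Then $\p_0\in V_0$ and $\psi$ reaches $v_0$. So the partition can be chosen with $x_{v_0}\ne0$.
\end{proof}

Together with Lemma~\ref{lem:can}, this shows that the quasivariety generated by $\A$ depends only on the space $\Max G$ and the labelled trees $T_\m$. In dimension zero, the space can be forgotten as well.

\begin{corollary}\label{cor:zero}
If $\Max G$ is zero-dimensional, then $\rho(K,v)$ fails in $\Gamma(G,u)$ iff some colouring of $\Spec G$, spectral or not, reaches $v$.
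\end{corollary}

\begin{proof}
A partition $x$ with $x_v\neq 0$ gives the colouring $\varphi_x$. Conversely, let $\varphi$ reach $v$ at a prime of $T_{\m_0}$. Apply Lemma~\ref{lem:local} to each restriction $\varphi|T_\m$, obtaining $U_\m$ and $\psi_\m$. Partition $\Max G$ into finitely many clopen sets $O_j\subseteq U_{\m_j}$, with $\m_0\in O_0$. Send $O_j$ to the barycentre of $\varphi(\m_j)$. The restrictions of the $\psi_{\m_j}$ show that this is a selection, and $\varphi|T_{\m_0}$ shows that it reaches $v$.
\end{proof}

\section{Extensions with new theorems and strong maximality}\label{sec:class}

We say that a finitary extension of \Li\ \emph{has new theorems} if one of its theorems is not a theorem of \Li. Equivalently, its models lie in a proper subvariety of MV-algebras.

Let $MV_N^\omega$ be the variety generated by $\Gamma(\Z\times_{\rm lex}\Z,(N,0))$. We use three known facts \cite{Kom,CDM,DL}. Every proper subvariety is contained in some $MV_N^\omega$. An algebra belongs to $MV_N^\omega$ iff all its maximal ideals are finite with rank dividing $N$. Finally, $MV_N^\omega$ has a finite equational basis which is computable from $N$.

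\subsection{Labelled forests}

\begin{definition}
A \emph{forest} is a non-empty poset $F$ in which the elements below any node form a chain with a least element, together with positive integer labels $\lambda(t)$ such that $s\le t$ implies $\lambda(t)\mid\lambda(s)$. Its minimal nodes are \emph{roots} and its maximal nodes are \emph{leaves}.

A \emph{morphism} $h:F\to E$ is an order-preserving map which sends roots to roots and satisfies $\lambda(h(t))\mid\lambda(t)$. A set $\F$ of forests \emph{dominates} a finite forest $E$ if each leaf of $E$ is in the image of some morphism from a member of $\F$ to $E$.
\end{definition}

If $\Gamma(G,u)\in MV_N^\omega$, then $\Spec G$ is a forest $Y(G)$ under reverse inclusion, with $\lambda(\p)=\max\dv(\p)$. Its labels divide $N$, and its roots are exactly the finite primes. Definition~\ref{def:col} depends only on this forest, and it makes sense for any forest: read $\dv(t)$ as the set of divisors of $\lambda(t)$, and treat a root $t$ as finite of rank $\lambda(t)$.

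The space $\Max G$ is zero-dimensional, because the functions in (P3) take finitely many values. So Corollary~\ref{cor:zero} applies. We also have the following fact, which is immediate from the definitions.
\begin{itemize}
\item[$(*)$] If $h:F\to E$ is a morphism and $\varphi$ is a colouring of $E$, then $\varphi\circ h$ is a colouring of $F$. If $\varphi$ reaches $v$ at $h(t)$, then $\varphi\circ h$ reaches $v$ at $t$.
\end{itemize}

For a finite forest $F$, order the group $G_F=\Z^F$ by declaring $g\ge0$ when $g$ is positive at each minimal node of its support. This is a standard $\ell$-group \cite{CHH}, built from $\Z$ by direct products and lexicographic extensions $\Z\times_{\rm lex}H$. The labelling $\lambda$ is a strong unit, and we put
$$\A_F=\Gamma(G_F,\lambda).$$
By induction on this construction, the primes of $G_F$ are the ideals $\{g:g(s)=0\text{ for all }s\le t\}$, one for each $t\in F$. It follows that $Y(G_F)\cong F$.

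For instance, one node labelled $n$ gives $\LV_{n+1}$. The two-node chain $(n,d)$, with root labelled $n$, gives $\Gamma(\Z\times_{\rm lex}\Z,(n,d))$. In particular $(1,1)$ gives Chang's algebra $\mathbf C$. Disjoint unions of forests give direct products.

\begin{lemma}\label{lem:dom}
Let $\F$ be a finite set of finite forests, and let $E$ be a finite forest. Then $\A_E$ belongs to the quasivariety generated by $\{\A_F:F\in\F\}$ iff $\F$ dominates $E$.
\end{lemma}

\begin{proof}
Suppose that $\F$ dominates $E$ and that $\rho(K,v)$ fails in $\A_E$. Some colouring of $E$ reaches $v$ at a node, hence at a leaf above it. By $(*)$ and Corollary~\ref{cor:zero}, the rule fails in some $\A_F$. Now use Lemma~\ref{lem:can}.

For the converse, fix a prime number $p$ greater than all the labels in $E$ and $\F$. Let $K_E$ be the complex of non-empty chains of $E$, with $w_t=\lambda(t)$ for roots and $w_t=p\lambda(t)$ for the other nodes. The weights in $\{s:s\le t\}$ have greatest common divisor $\lambda(t)$. So $t\mapsto\{s:s\le t\}$ is a colouring of $E$, and it reaches each node $t$ at $t$. Hence, for every leaf $t_0$, the rule $\rho(K_E,t_0)$ fails in $\A_E$.

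It remains to show that, if this rule fails in $\A_F$ with $F\in\F$, then $t_0$ is in the image of a morphism $h:F\to E$. Let $\varphi$ be a colouring of $F$ which reaches $t_0$ at $s_0$. If $s$ is a root, then $\lambda(s)\in S_{\varphi(s)}$ and $\lambda(s)<p$. So $\varphi(s)$ contains a root of $E$ whose label divides $\lambda(s)$, and we call this root $h(s)$. If $s$ is not a root, put $h(s)=\max\varphi(s)$. Its label divides $d_{\varphi(s)}$, which divides $\lambda(s)$. Since $\varphi$ is monotone, $h$ is a morphism.

If $s_0$ is not a root, then $h(s_0)=t_0$ because $t_0$ is a leaf. If $s_0$ is a root, then $w_{t_0}\le\lambda(s_0)<p$. So $t_0$ is a root, and again $h(s_0)=t_0$.
\end{proof}

\subsection{The classification}

Let $\ell$ be the number of prime factors of $N$, counted with multiplicity. Call a forest with one marked node \emph{$N$-reduced} if:
\begin{itemize}
\item its labels divide $N$, and its chains have at most $\ell+2$ nodes;
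\item no two roots, and no two immediate successors of a node, carry isomorphic subtrees (isomorphisms preserve the labels and the mark).
\end{itemize}
By induction on the height, these forests are finite, there are finitely many of them up to isomorphism, and they can be listed effectively. Let $\F_N$ be the finite set of their underlying forests.

\begin{lemma}\label{lem:retract}
Every non-trivial algebra in $MV_N^\omega$ validates the same rules as some set of algebras $\A_F$ with $F\in\F_N$.
\end{lemma}

\begin{proof}
Let $Y=Y(G)$ and fix $y\in Y$. For $z\in Y$, let $z^-$ be the least node below $z$ with the same label as $z$. It exists because the union of a chain of primes with a common label is a prime with that label. Put
$$Y'=\{z^-:z\in Y\}\cup\{y\}.$$
Labels strictly decrease along the chains of $\{z^-:z\in Y\}$. So the chains of $Y'$ have at most $\ell+2$ nodes. Also, $Y'$ contains all the roots of $Y$. Sending $z$ to the greatest node of $Y'$ below it is a label-preserving morphism $Y\to Y'$ which fixes $Y'$ pointwise.

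Mark $y$, and process the levels of $Y'$ from the top down to the roots. At each level, keep one subtree from each isomorphism class of sibling subtrees, and map the others isomorphically onto it. After finitely many rounds we obtain an $N$-reduced subforest $F_y\ni y$ and a morphism $Y\to F_y$ which fixes $F_y$ pointwise. The inclusion $F_y\to Y$ is a morphism too.

By $(*)$, some colouring of $Y$ reaches $v$ iff some colouring of some $F_y$ reaches $v$. The result follows from Corollary~\ref{cor:zero} and Lemma~\ref{lem:can}.
\end{proof}

A subset of $\F_N$ is \emph{closed} if it contains every member of $\F_N$ that it dominates.

\begin{theorem}\label{thm:class}
For every $N\ge1$, the map
$$\K\ \longmapsto\ \{F\in\F_N:\A_F\in\K\}$$
is an isomorphism from the lattice of subquasivarieties of $MV_N^\omega$ onto the lattice of closed subsets of $\F_N$. Its inverse sends $\F$ to the quasivariety generated by $\{\A_F:F\in\F\}$. In particular, every proper subvariety of MV-algebras has only finitely many subquasivarieties.
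\end{theorem}

\begin{proof}
All the algebras $\A_F$ with $F\in\F_N$ belong to $MV_N^\omega$. By Lemma~\ref{lem:retract}, each subquasivariety is generated by those of them that it contains. By Lemma~\ref{lem:dom}, the sets of forests arising in this way are exactly the closed ones.
\end{proof}

\begin{corollary}\label{cor:logic}
Let $L$ be a finitary extension of \Li\ with new theorems. Then $L$ is finitely axiomatizable, it has finitely many finitary extensions, and its finite consequence relation is in $\mathsf{coNP}$.

Given a finite set $R$ of rules, one can decide whether $\Li+R$ has new theorems. If it does, one can compute its forests and the lattice of its finitary extensions.
\end{corollary}

\begin{proof}
Let the models of $L$ lie in $MV_N^\omega$. By Theorem~\ref{thm:class}, $L$ has finitely many finitary extensions. It is axiomatized by a finite basis of $MV_N^\omega$ together with, for each $F\in\F_N$ such that $\A_F$ is not a model, one rule of $L$ which fails in $\A_F$.

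The operations of a fixed $\A_F$ are defined by quantifier-free Presburger formulas. So the failure of a rule in $\A_F$ is expressed by an existential Presburger sentence of polynomial size, and the truth of such sentences is in $\mathsf{NP}$ \cite{BT}.

Finally, $\Li+R$ has new theorems iff some rule of $R$ is not admissible in \Li, and this is decidable by \cite{Jer}. In that case we enumerate derivations until the axioms of some $MV_N^\omega$ appear, and then we test $R$ in each $\A_F$ with $F\in\F_N$.
\end{proof}

\begin{remark}
For forests consisting only of roots, Lemma~\ref{lem:dom} gives back the inclusion criterion of \cite[Lemma~2.9]{GT14}. Corollary~\ref{cor:logic} also removes the hypothesis of generation by chains from Gispert's theorem that such quasivarieties, when contained in a proper subvariety, are finitely axiomatizable (see \cite[Theorem~2.2]{Gis15}).
\end{remark}

\begin{example}
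Let $q$ be prime. Write $n$ for a single node labelled $n$, and $\Lambda$ for the tree with root $q$ and two leaves labelled $1$ and $q$. Inspecting the forests $F_y$ of Lemma~\ref{lem:retract} for $y$ a leaf, one finds that twelve forests suffice for $MV_q^\omega$. They are the forest $1$ and those in the first column below.
$$\begin{array}{|l|l|}\hline
\text{forest}&\text{dominates}\\ \hline\hline
(q,q)& q,\quad (q,q)\sqcup(q,1)\\
(q,q)\sqcup(q,1)&(q,q)\sqcup1,\quad\Lambda,\quad q\sqcup(q,1)\\
(q,q)\sqcup1&\Lambda\sqcup1,\quad q\sqcup1\\
\Lambda&\Lambda\sqcup1,\quad(q,1)\\
q\sqcup(q,1)&q\sqcup1,\quad(q,1)\\
\Lambda\sqcup1\ \text{ and }\ (q,1)&(q,1)\sqcup1\\
(q,1)\sqcup1&(1,1)\\
q&q\sqcup1\\
(1,1)\ \text{ and }\ q\sqcup1&1\\ \hline
\end{array}$$
All dominations among them follow from this table and from the fact that $\{q,(q,1)\}$ dominates $q\sqcup(q,1)$. Counting closed sets, $MV_q^\omega$ has exactly $36$ subquasivarieties, including the trivial one. The three non-trivial locally finite ones are given by $q$, $q\sqcup1$ and $1$. They correspond to the three logics from $\text{\L}_{q+1}$ to classical logic considered in \cite{CEGG}.\hfill$\blacksquare$
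\end{example}

\subsection{Strong maximality}

Let $\text{\L}^{\rm adm}$ be the finitary logic of all rules admissible in \Li. Its models form the quasivariety $\mathcal A$ generated by the free MV-algebras.

\begin{theorem}\label{thm:max}
Let $L_1$ and $L_2$ be finitary extensions of \Li, where $L_2$ has new theorems.
\begin{enumerate}
\item Suppose that $L_1$ has new theorems. Let the two logics correspond to closed sets $\F_1,\F_2\subseteq\F_N$. Then $L_1$ is strongly maximal w.r.t.\ $L_2$ iff $\F_2\subsetneq\F_1$ and, for each $F\in\F_1\setminus\F_2$, the set $\F_2\cup\{F\}$ dominates every member of $\F_1$.
\item Suppose that $L_1$ has no new theorems. Then $L_1$ is strongly maximal w.r.t.\ $L_2$ iff $\mathbf C$ is a model of $L_2$ and $L_1=L_2\cap\text{\rm\L}^{\rm adm}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item follows from Theorem~\ref{thm:class} and Lemma~\ref{lem:dom}. For the second, let $\K_i$ be the class of models of $L_i$. A quasivariety lies in no proper subvariety iff it contains $\mathcal A$. Also $\mathbf C\in\mathcal A$, since an ultrapower of the free algebra on one generator has a non-zero infinitesimal, and this generates a copy of $\mathbf C$.

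Suppose that $\K_1$ covers $\K_2$. Since $\mathcal A\subseteq\K_1$, we have $\K_1=\K_2\vee\mathcal A$. If $\mathbf C\notin\K_2$, then $\K_2\cup\{\mathbf C\}$ generates a quasivariety strictly between $\K_2$ and $\K_1$, because it lies in a proper subvariety. So $\mathbf C\in\K_2$.

Conversely, suppose that $\mathbf C\in\K_2$ and $\K_2\subseteq\K\subsetneq\K_2\vee\mathcal A$. Then $\K$ does not contain $\mathcal A$, so it is generated by algebras $\A_E$. It suffices to show that each of these belongs to $\K_2$. Let $\F$ be a finite set of forests generating $\K_2$, with $(1,1)\in\F$. Take a leaf $t_0$ of $E$, and the rule $\rho(K_E,t_0)$ from the proof of Lemma~\ref{lem:dom}. It fails in $\A_E$. So it fails in some $\A_F$ with $F\in\F$, or in a finitely generated free algebra.

In the first case, $t_0$ is in the image of a morphism from $F$, as we have seen. In the second case there is a $K_E$-selection on a cube $[0,1]^k$ which reaches $t_0$. The cube is connected, so its image lies in the component of $|K_E|$ given by the tree containing $t_0$. The origin has rank $1$, so this component has a vertex of weight $1$. Hence all the labels of that tree are $1$, and $t_0$ is in the image of a morphism from $(1,1)$. Thus $\F$ dominates $E$, and $\A_E\in\K_2$.
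\end{proof}

\section{An application to extensions with no new theorems}\label{sec:und}

We now show that the hypothesis of Corollary~\ref{cor:logic} cannot be dropped. We use rules with conclusion $\bot$, like the explosion rules of \cite{CEGG}.

For a weighted complex $X$, let $\mathbf M(X)$ be the MV-algebra presented by $\pi_X$. It is the algebra of McNaughton functions on the polyhedron of $X$-partitions in $(\R,1)$; see \cite{Mun11}. The coordinate functions form an $X$-partition $x$, and $\m\mapsto(w_vx_v(\m))_v$ identifies the maximal spectrum with $|X|$.

Let $Z$ be a finite simplicial complex and $\mathcal E$ a set of at least two of its edges. Choose distinct primes $p_e$ for $e\in\mathcal E$, and let $N$ be their product. Give every vertex of $Z$ the weight $N$. For each $e\in\mathcal E$, add a new vertex $a_e$ of weight $p_e$ and the triangle $e\cup\{a_e\}$, which we call a \emph{flap}. Denote the resulting weighted complex by $K(Z,\mathcal E)$.

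Let $\gamma=(y_0,\dots,y_m=y_0)$, with $m\geq 3$, be a closed path whose edges $e_i=\{y_{i-1},y_i\}$ lie in $\mathcal E$, and in which cyclically consecutive edges are distinct. Take a disc triangulated as the cone with apex $o$ over a cycle $y_0',\dots,y_m'=y_0'$, with all weights equal to $N$. Attach to its $i$-th boundary edge a flap with a new vertex $a_i'$ of weight $p_{e_i}$. Call this weighted complex $X_\gamma$.

\begin{lemma}\label{lem:loop}
$\mathbf M(X_\gamma)$ has a $K(Z,\mathcal E)$-partition iff $\gamma$ is null-homotopic in $|Z|$.
\end{lemma}

\begin{proof}
Write $K=K(Z,\mathcal E)$, and note that $|K|$ deformation retracts onto $|Z|$.

A $K$-partition gives a continuous map $f:|X_\gamma|\to|K|$, as in Theorem~\ref{thm:crit}. In the $i$-th flap consider the points at which the generators $x_{y'_{i-1}},x_{y'_i},x_{a'_i}$ take the values $a/n$, $b/n$, $c/n$. Here $a,b,c$ are positive integers, $c$ is coprime to $N$, and $n=Na+Nb+p_{e_i}c$. These points are dense in the flap.

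At such a point all McNaughton functions take values in $\frac1n\Z$. So the support $\sigma$ of its image satisfies $d_\sigma\mid n$. Now $\gcd(n,N)=p_{e_i}$, while $d_\sigma$ is either $N$ or some $p_e$. It follows that $a_{e_i}\in\sigma$. By continuity, $f$ maps the whole $i$-th flap into the flap of $e_i$. The flaps of $e_i$ and $e_{i+1}$ meet only in $y_i$, so $f(y_i')=y_i$. Since flaps are convex, the image of the boundary of the disc is homotopic to $\gamma$. Hence $\gamma$ is null-homotopic.

Conversely, suppose that $\gamma$ is null-homotopic. The weight-preserving simplicial map $h$ defined on the flaps by $y'_i\mapsto y_i$ and $a'_i\mapsto a_{e_i}$ then extends to a continuous map $f:|X_\gamma|\to|K|$. We check that $f$ is a selection.

Suppose first that $o\in\varphi_x(\m)$. For each $\p\in T_\m$ the face $\varphi_x(\p)$ contains $o$, so all its weights are $N$, and $N\in\dv(\p)$. Thus every face of $K$ fits $\p$, and the constant colouring with value $\supp f(\m)$ will do.

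Otherwise $\m$ lies in a flap. For $\p\in T_\m$, the face $\varphi_x(\p)\setminus\{o\}$ lies in a flap and has the same set of weights as $\varphi_x(\p)$. So $\p\mapsto h(\varphi_x(\p)\setminus\{o\})$ is a colouring of $T_\m$, with value $\supp f(\m)$ at $\m$. Theorem~\ref{thm:crit} now gives a $K$-partition.
\end{proof}

\begin{theorem}\label{thm:und}
\leavevmode
\begin{enumerate}
\item There is an admissible rule $\varepsilon$ of \Li\ such that it is undecidable whether a given formula entails $\bot$ in $\Li+\varepsilon$.
\item There is a finitely presented MV-algebra in which the validity of rules is undecidable.
\item There is a finitely axiomatized extension $L_1$ of \Li\ for which it is undecidable, given a finite set $R$ of rules, whether $L_1$ is strongly maximal w.r.t.\ $\Li+R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Novikov--Boone theorem \cite{Rot}, there is a finite connected $2$-complex $Z$ for which it is undecidable whether a closed edge path is null-homotopic. After deleting backtracks cyclically, a path either becomes trivial or has the form required above. So the problem remains undecidable for such paths $\gamma$. Let $K=K(Z,\mathcal E)$, where $\mathcal E$ is the set of all edges.

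(1) Take $\varepsilon=\varepsilon_K$. No vertex has weight $1$, so no Boolean valuation satisfies $\pi_K$, and the rule is admissible. If $\mathbf M(X_\gamma)$ has a $K$-partition, then so does every algebra with an $X_\gamma$-partition, and $\pi_{X_\gamma}$ entails $\bot$ in $\Li+\varepsilon$. If it has none, then $\mathbf M(X_\gamma)$ is a non-trivial model of $\varepsilon$ in which $\pi_{X_\gamma}$ is satisfied. Now apply Lemma~\ref{lem:loop}.

(2) Given $\gamma$, attach to $Z$ a triangulated annulus, with one boundary circle glued along $\gamma$ and the other a new cycle $\gamma'$ of length $3$. The new complex $Z'$ deformation retracts onto $Z$. Let $\mathcal E'$ consist of the three edges of $\gamma'$, with primes $2,3,5$. The algebra $\mathbf M(X_{\gamma'})$ does not depend on $\gamma$. By Lemma~\ref{lem:loop}, it refutes $\varepsilon_{K(Z',\mathcal E')}$ iff $\gamma$ is null-homotopic.

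(3) Fix a prime $q\nmid N$, and let $Q$ be a single vertex of weight $q$. A non-trivial algebra has a $Q$-partition iff it contains $\LV_{q+1}$. Let $\alpha$ be an axiom for $MV_q$ written in new variables, and put
$$L_1=\Li+\varepsilon_K+(\pi_Q/\alpha),\qquad L'=\Li+\varepsilon_K+\varepsilon_Q,\qquad L_\gamma=L'+\varepsilon_{X_\gamma}.$$
The chain $\LV_{q+1}$ validates $\varepsilon_K$, since no $d_\sigma$ divides $q$. So it is a model of $L_1$ and not of $L'$. Every model of $L_1$ which is not a model of $L'$ belongs to $MV_q$ and contains $\LV_{q+1}$, so it generates $MV_q$ as a quasivariety. Hence $L_1$ is strongly maximal w.r.t.\ $L'$.

As $L_1\subsetneq L'\subseteq L_\gamma$, it follows that $L_1$ is strongly maximal w.r.t.\ $L_\gamma$ iff $L_\gamma=L'$. The algebra $\mathbf M(X_\gamma)$ validates $\varepsilon_Q$, because it has a maximal ideal of rank $N$. Arguing as in (1), we get $L_\gamma=L'$ iff $\gamma$ is null-homotopic.
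\end{proof}

\section{Conclusions}\label{sec:concl}

The finitary extensions of \Li\ behave in two very different ways. Adding a non-admissible rule always produces a decidable logic with finitely many finitary extensions, and all of these are described by finite forests. There are only countably many such logics. So the continuum of extensions provided by $Q$-universality comes entirely from logics with the same theorems as \Li. For those we have obtained a topological criterion rather than a list, and Theorem~\ref{thm:und} shows that no classification making consequence or strong maximality decidable can cover them.

Several questions remain open. We do not know the growth of the number of subquasivarieties of $MV_N^\omega$, for which our proof gives only a very large bound. The rule of Theorem~\ref{thm:und} has many variables, and it would be interesting to know whether finitely many rules in one variable always give a decidable logic. One may also ask whether, in a finitely axiomatized extension, the consequences of each fixed formula form a decidable set. Finally, it seems natural to adapt colourings to Wajsberg hoops and pointed abelian $\ell$-groups, in view of the problems considered in \cite{AM,Jan}.

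\begin{thebibliography}{99}

\bibitem{AD} M.~E. Adams and W.~Dziobiak. $Q$-universal quasivarieties of algebras. \emph{Proc. Amer. Math. Soc.}, 120:1053--1059, 1994.

\bibitem{AM} P.~Aglian\`o and F.~Manfucci. Structurally complete finitary extensions of positive {\L}ukasiewicz logic. arXiv:2309.17297.

\bibitem{BKW} A.~Bigard, K.~Keimel and S.~Wolfenstein. \emph{Groupes et anneaux r\'eticul\'es}. Lecture Notes in Mathematics 608. Springer, 1977.

\bibitem{BT} I.~Borosh and L.~B. Treybig. Bounds on positive integral solutions of linear Diophantine equations. \emph{Proc. Amer. Math. Soc.}, 55:299--304, 1976.

\bibitem{Cab} L.~M. Cabrer. Rational simplicial geometry and projective unital lattice-ordered abelian groups. arXiv:1405.7118.

\bibitem{CM} L.~M. Cabrer and D.~Mundici. Retractions of free MV-algebras and unital $\ell$-groups. arXiv:1509.06042.

\bibitem{CDM} R.~Cignoli, I.~M.~L. D'Ottaviano and D.~Mundici. \emph{Algebraic Foundations of Many-Valued Reasoning}. Kluwer, 2000.

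\bibitem{CEGG} M.~E. Coniglio, F.~Esteva, J.~Gispert and L.~Godo. Maximality in finite-valued {\L}ukasiewicz logics defined by order filters. arXiv:1803.09815.

\bibitem{CHH} P.~Conrad, J.~Harvey and C.~Holland. The Hahn embedding theorem for abelian lattice-ordered groups. \emph{Trans. Amer. Math. Soc.}, 108:143--169, 1963.

\bibitem{DL} A.~Di~Nola and A.~Lettieri. Equational characterization of all varieties of MV-algebras. \emph{J. Algebra}, 221:463--474, 1999.

\bibitem{Ewa} G.~Ewald. \emph{Combinatorial Convexity and Algebraic Geometry}. Springer, 1996.

\bibitem{Gis02} J.~Gispert. Universal classes of MV-chains with applications to many-valued logics. \emph{Math. Log. Quart.}, 48:581--601, 2002.

\bibitem{Gis15} J.~Gispert. A note on bases of admissible rules of proper axiomatic extensions of {\L}ukasiewicz logic. arXiv:1512.03637.

\bibitem{Gis16} J.~Gispert. Least V-quasivarieties of MV-algebras. \emph{Fuzzy Sets and Systems}, 292:274--284, 2016.

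\bibitem{GT98} J.~Gispert and A.~Torrens. Quasivarieties generated by simple MV-algebras. \emph{Studia Logica}, 61:79--99, 1998.

\bibitem{GT14} J.~Gispert and A.~Torrens. Locally finite quasivarieties of MV-algebras. arXiv:1405.7504.

\bibitem{Jan} F.~Jankovec. Subvarieties of pointed Abelian $\ell$-groups. arXiv:2509.05044.

\bibitem{Jer} E.~Je\v{r}\'abek. Admissible rules of {\L}ukasiewicz logic. \emph{J. Logic Comput.}, 20:425--447, 2010.

\bibitem{Kom} Y.~Komori. Super-{\L}ukasiewicz propositional logics. \emph{Nagoya Math. J.}, 84:119--133, 1981.

\bibitem{Mar} V.~Marra. Every abelian $\ell$-group is ultrasimplicial. \emph{J. Algebra}, 225:872--884, 2000.

\bibitem{Mun11} D.~Mundici. \emph{Advanced {\L}ukasiewicz Calculus and MV-algebras}. Trends in Logic 35. Springer, 2011.

\bibitem{Rot} J.~J. Rotman. \emph{An Introduction to the Theory of Groups}, fourth edition. Springer, 1995.

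\bibitem{Wei} V.~Weispfenning. Model theory of abelian $\ell$-groups. In A.~M.~W. Glass and W.~C. Holland, editors, \emph{Lattice-Ordered Groups: Advances and Techniques}, pages 41--79. Kluwer, 1989.

\end{thebibliography}

\end{document}
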